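\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title{Classification of real open $\vee$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An open $\vee$-system is a configuration of covectors which extends a
logarithmic solution of the WDVV equations to a solution of the open WDVV
equations. We determine all irreducible real open $\vee$-systems, in every
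rank. No symmetry is assumed, and no classification of $\vee$-systems is
needed. In rank at least three the configuration is a simplex, a
cross-polytope, a cube or an icosahedron, with suitable weights. In rank two
one has triangles, rhombi, regular polygons and three sporadic configurations.
In particular, an irreducible real $\vee$-system of rank at least three has an
open extension with real covectors if and only if it is $A_n(c)$, $B_n(c)$ or
$H_3$.
\end{abstract}

\section{Introduction}

Veselov \cite{V} introduced $\vee$-systems as the configurations of covectors
which give logarithmic solutions of the WDVV equations. Examples are the
Coxeter root systems, their deformations $A_n(c)$ and $B_n(c)$ \cite{CV}, and
their restrictions \cite{FV}. There has been recent progress on the
classification of real $\vee$-systems. The known list in rank three is complete
up to 27 covectors \cite{BPV}, and a finiteness theorem is given in \cite{Fin}.
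These results stop short of a full list.

The open WDVV equations arose in open Gromov--Witten theory \cite{HS}. They were
related to extensions of Frobenius manifolds in \cite{Al}, and to Saito theory
in \cite{BB}. Proserpio and Strachan \cite{PS} studied their logarithmic
solutions. Such a solution is given by a $\vee$-system together with a second
weighted set of covectors, and is called an open $\vee$-system. They construct
examples from Coxeter groups, where the second set comes from a small orbit in
the sense of Serganova \cite{Se}. They also remark that open $\vee$-systems
cannot be classified as long as there is no classification of $\vee$-systems.

We show that in the real case this obstacle can be avoided. The main result is
Theorem~\ref{t-main}, which lists all irreducible real open $\vee$-systems. The
point is to study the second set by itself. Its weights turn out to be positive
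away from the origin, and each of its plane sections is a configuration of the
same kind. The planar configurations can be classified by following the order of
their points along a rotating direction. This is the method of allowable
sequences of Goodman and Pollack \cite{GP} and Ungar \cite{U}. The way in which
we attach walls of a chamber to the gaps of such an order resembles M\"uhlherr's
admissible partitions of Coxeter graphs \cite{M}. The planar list then
leaves very few possibilities in higher rank.

Several entries of our tables come from Coxeter orbits or from the familiar
superpotentials of types $A$ and $B$, and we do not claim them as new examples.
The result is that the tables are complete. Complex covectors are not treated,
and Remark~\ref{r-complex} shows that they give further solutions.

In Sections \ref{ss-found} and \ref{ss-basic} the open WDVV equations are
translated into conditions on a weighted point set. Plane sections and chambers
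are studied in Sections \ref{ss-sub} and \ref{ss-cham}. Section~\ref{s-2}
contains the classification in rank two, and Section~\ref{s-3} that in higher
rank.

Throughout, $V$ is a real Euclidean space of dimension $n\ge2$, identified with
its dual. A \emph{direction} is a one-dimensional subspace of $V$. In formulas it
is represented by a unit vector. A \emph{line} is an affine line, and it is
\emph{radial} if it passes through $0$. We write $\varphi=(1+\sqrt5)/2$.

\section{Open $\vee$-systems}

\subsection{Foundations}\label{ss-found}

Let $\cA$ be a finite set of directions with weights $a_\alpha>0$ such that
\begin{equation}\label{e-frame}
\sum_{\alpha\in\cA}a_\alpha\scp{\alpha}{v}\alpha=v\qquad\text{for all }v\in V.
\end{equation}
Set $a_\alpha=0$ for all other directions. The third derivatives of
$\frac14\sum_\alpha a_\alpha\scp{\alpha}{z}^2\log\scp{\alpha}{z}^2$ at a generic
point $z\in V$ define the commutative product
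\[
u\circ v=\sum_{\alpha\in\cA}a_\alpha
\frac{\scp{\alpha}{u}\scp{\alpha}{v}}{\scp{\alpha}{z}}\,\alpha .
\]
The pair $(\cA,a)$ is a \emph{real $\vee$-system} of rank $n$ if $\circ$ is
associative for all generic $z$. The covectors of \cite{V} are
$\sqrt{a_\alpha}\,\alpha$, and \eqref{e-frame} says that the scalar product is
their canonical form. The set $\cA$ is \emph{irreducible} if it is not the union
of two nonempty mutually orthogonal subsets.

Let $\cB\subset V$ be a finite set containing a nonzero vector, with weights
$k(\beta)\in\R\setminus\{0\}$. Put
\[
\Omega(x,z)=\sum_{\beta\in\cB}k(\beta)\,(x-\scp{\beta}{z})\log|x-\scp{\beta}{z}|,
\qquad x\in\R,\ z\in V.
\]
A lower index $x$ denotes the derivative in $x$, and a lower index $u\in V$ the
derivative in $z$ along $u$. The \emph{open WDVV equations} are
\begin{align}
\Omega_{x,u\circ v}+\Omega_{xx}\Omega_{uv}&=\Omega_{xu}\Omega_{xv},\label{e-o1}\\
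\Omega_{u\circ v,w}+\Omega_{uv}\Omega_{xw}&=\Omega_{u,v\circ w}+\Omega_{vw}\Omega_{xu}
\label{e-o2}
\end{align}
for all $u,v,w\in V$.

\begin{defin}
A \emph{real open $\vee$-system} is a real $\vee$-system $(\cA,a)$ together with
$(\cB,k)$ as above such that \eqref{e-o1} and \eqref{e-o2} hold. It is
\emph{irreducible} if $\cA$ is.
\end{defin}

A line is \emph{connecting} if it contains at least two points of $\cB$. The
weight $k(\ell)$ of a line $\ell$ is the sum of the weights of its points in
$\cB$. We write $K$ for the total weight of $\cB$ and $\kappa$ for the weight of
the origin, with $\kappa=0$ if $0\notin\cB$. We put $\cB^*=\cB\setminus\{0\}$.

\begin{defin}\label{d-bal}
A finite set $\cB\subset V$ with nonzero real weights is \emph{balanced} if it
spans $V$ affinely, $k(\beta)>0$ for all $\beta\in\cB^*$, and there are numbers
$a_\alpha\ge0$, one for each direction, such that the following hold for every
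line $\ell$ with direction $\alpha$.
\begin{itemize}
\item[(B1)] If $\ell$ is connecting, then $k(\ell)=a_\alpha$ and
$\sum_{\gamma\in\ell\cap\cB}k(\gamma)\scp{\alpha}{\gamma}=0$.
\item[(B2)] If $\ell\cap\cB=\{\beta\}$, then $a_\alpha\scp{\alpha}{\beta}=0$.
\end{itemize}
A direction is \emph{active} if $a_\alpha>0$, and $\cA$ denotes the set of active
directions.
\end{defin}

By (B2) every active direction is the direction of a connecting line. Hence
$\cB$ and $k$ determine $\cA$ and $a$. Balanced sets remain balanced under
orthogonal maps, under dilations, and under multiplication of all weights by a
positive number. We call sets related in this way \emph{similar}.

\subsection{Basic results}\label{ss-basic}

Conditions (B1) and (B2) together are equivalent to
\begin{equation}\label{e-star}
\sum_{\gamma\in\cB\cap(\beta+\R\alpha)}k(\gamma)(\beta-\gamma)
=a_\alpha\scp{\alpha}{\beta}\alpha
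\qquad\text{for all $\beta\in\cB$ and all $\alpha$.}
\end{equation}
To see this, take the scalar product with $\alpha$, and note that
$\scp{\alpha}{\beta}$ takes at least two values on a connecting line. Summation
of \eqref{e-star} over all directions gives
\begin{equation}\label{e-sum}
K\beta-\sum_{\gamma\in\cB}k(\gamma)\gamma=\sum_\alpha a_\alpha\scp{\alpha}{\beta}\alpha
\qquad(\beta\in\cB).
\end{equation}
A balanced set spans $V$ affinely, so in this case \eqref{e-sum} holds for all
$\beta\in V$. It follows that
\begin{equation}\label{e-trace}
\sum_{\gamma\in\cB}k(\gamma)\gamma=0,\qquad \sum_\alpha a_\alpha=nK .
\end{equation}
Moreover $K>0$, since some connecting line is not radial and therefore has
positive weight. So one can always normalize $K=1$.

\begin{prop}\label{p-bal}
The irreducible real open $\vee$-systems are exactly the balanced sets with
$K=1$ and irreducible $\cA$.
\end{prop}

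\begin{proof}
Let $(\cA,a)$ satisfy \eqref{e-frame}, and fix a generic $z$. With
$b_\beta=\scp{\beta}{z}$ one has
\[
\Omega_{xx}=\sum_\beta\frac{k(\beta)}{x-b_\beta},\quad
\Omega_{xu}=-\sum_\beta\frac{k(\beta)\scp{\beta}{u}}{x-b_\beta},\quad
\Omega_{uv}=\sum_\beta\frac{k(\beta)\scp{\beta}{u}\scp{\beta}{v}}{x-b_\beta}.
\]
Both sides of \eqref{e-o1} vanish at $x=\infty$, and their double poles agree.
Comparison of residues shows that \eqref{e-o1} is equivalent to
\[
\scp{\beta}{u\circ v}=\sum_{\gamma\ne\beta}k(\gamma)
\frac{\scp{\beta-\gamma}{u}\scp{\beta-\gamma}{v}}{\scp{\beta-\gamma}{z}}
\qquad(\beta\in\cB).
\]
The functions $1/\scp{\alpha}{z}$ for distinct directions are linearly
independent. Hence \eqref{e-o1} is equivalent to \eqref{e-star}.

Consider an irreducible real open $\vee$-system. By \eqref{e-frame} and (B2), a
point of $\cB^*$ lies on a connecting line, so $|\cB|\ge2$. Equations
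\eqref{e-frame} and \eqref{e-sum} now give $K=1$ and
$\sum k(\gamma)\gamma=0$. Every $\alpha\in\cA$ is either orthogonal to $\cB$ or
the direction of a connecting line. By irreducibility $\cB$ spans $V$ linearly.
It also spans $V$ affinely, since $0$ is its centroid.

Let $\beta\in\cB^*$, and let $\alpha_1,\dots,\alpha_r$ be the directions of the
connecting lines through $\beta$. These lines partition
$\cB\setminus\{\beta\}$, so $\sum_i(a_{\alpha_i}-k(\beta))=1-k(\beta)$. By (B2)
every $\alpha\in\cA$ with $\scp{\alpha}{\beta}\ne0$ is among the $\alpha_i$.
Therefore
\[
(r-1)k(\beta)=\sum_ia_{\alpha_i}-1\ \ge\
\sum_{\alpha\in\cA}a_\alpha\frac{\scp{\alpha}{\beta}^2}{|\beta|^2}-1=0 .
\]
Equality would force every $\alpha\in\cA$ to be parallel or orthogonal to
$\beta$, which contradicts irreducibility. Thus $k(\beta)>0$, and $\cB$ is
balanced.

Conversely, let $\cB$ be balanced with $K=1$. Then \eqref{e-frame} follows from
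\eqref{e-sum}, and \eqref{e-o1} holds. The polynomial
$P=\Omega_{xx}\prod_\beta(x-b_\beta)$ has degree $|\cB|-1$, and all $x-b_\beta$
are invertible modulo $P$. By \eqref{e-o1} the map $u\mapsto\Omega_{xu}$ from
$(V,\circ)$ to $\R[x]/(P)$ is multiplicative. It is injective, because for
$u\ne0$ the numerator of $\Omega_{xu}$ is nonzero and, by \eqref{e-trace}, has
degree less than $\deg P$. Hence $\circ$ is associative.

Finally, put $\psi(u)=\Omega_{xu}/\Omega_{xx}$. Equation \eqref{e-o1} reads
$\Omega_{uv}=\Omega_{xx}\psi(u)\psi(v)-\psi(u\circ v)$. So the left side of
\eqref{e-o2} equals
$\Omega_{xx}^2\psi(u)\psi(v)\psi(w)-\psi((u\circ v)\circ w)$, which is symmetric
in $u$ and $w$. This proves \eqref{e-o2}.
\end{proof}

\begin{exa}\label{x-fam}
(i) Let $k_0,\dots,k_n>0$ have sum $1$, and let $e_0,\dots,e_n$ be orthonormal.
The points $\beta_i=e_i/\sqrt{k_i}-\sum_j\sqrt{k_j}\,e_j$ span an $n$-dimensional
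space, and $\scp{\beta_i}{\beta_j}=\delta_{ij}/k_i-1$. With the weights $k_i$
they form a balanced set, the \emph{weighted simplex}. The covectors of its
$\vee$-system are $\sqrt{k_ik_j}(\beta_i-\beta_j)$. This is $A_n(c)$ with
$c_i=k_i$.

(ii) Let $k_1,\dots,k_n>0$ and $\kappa\ge-2\min_ik_i$. Give the points $\pm v_i$,
where $v_i=e_i/\sqrt{k_i}$, the weight $k_i$, and give the origin the weight
$\kappa$. This is a balanced set, the \emph{weighted cross-polytope}. Up to a
common factor the covectors of its $\vee$-system are
$\sqrt{k_ik_j}(v_i\pm v_j)$ and $\sqrt{k_i(2k_i+\kappa)}\,v_i$. This is $B_n(c)$
with $c_i=k_i$ and $c_0=\kappa/2$. The family contains the root system $D_n$.
\end{exa}

\begin{lemma}\label{l-fam}
Let $\cB$ be balanced.
\begin{itemize}
\item[(i)] If $|\cB|=n+1$, then $\cB$ is similar to a weighted simplex.
\item[(ii)] If $\cB^*=\{\pm v_1,\dots,\pm v_n\}$ with pairwise orthogonal $v_i$,
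then $\cB$ is similar to a weighted cross-polytope.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $K=1$. By \eqref{e-trace} the weights are the barycentric coordinates of
$0$. They are nonzero, so $0\notin\cB$ and all of them are positive. No two edges
of a simplex are parallel, so (B2) gives $\scp{\beta_l}{\beta_i-\beta_j}=0$ for
distinct $i,j,l$. Hence $\scp{\beta_i}{\beta_j}$ has the same value $-\lambda$
for all $i\ne j$. By \eqref{e-trace} we get $|\beta_i|^2=\lambda(1/k_i-1)$, and
so $\lambda>0$.

(ii) Condition (B1) for the line $\R v_i$ gives $k(v_i)=k(-v_i)$ and
$2k(v_i)+\kappa\ge0$. For the line through $v_i$ and $v_j$ it gives
$k(v_i)|v_i|^2=k(v_j)|v_j|^2$.
\end{proof}

\subsection{Subsystems}\label{ss-sub}

\begin{prop}\label{p-sec}
Let $\cB$ be balanced, and let $E$ be an affine plane such that $\cB\cap E$ is not
contained in a line. Take the point of $E$ nearest to $0$ as the origin of $E$.
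Then $\cB\cap E$ is a balanced set in $E$. Its active directions are the elements
of $\cA$ parallel to $E$.
\end{prop}

\begin{proof}
Let $o$ be the new origin. If $\alpha$ is parallel to $E$, then
$\scp{\alpha}{\gamma-o}=\scp{\alpha}{\gamma}$, so (B1) and (B2) are inherited. If
$0\in E$, then $o=0$. Otherwise all points of $\cB\cap E$ have positive weight.
\end{proof}

We call $\cB\cap E$ a \emph{section} of $\cB$.

\subsection{Chambers}\label{ss-cham}

Let $\cB$ be balanced, and let $\cD\supset\cA$ be the set of directions of its
connecting lines. A connecting line of weight $0$ is called a \emph{null line}.
It is radial, it can exist only if $\kappa<0$, and it is the only connecting line
in its direction. Thus $\cD\setminus\cA$ is the set of directions of null lines.
By (B1), every radial connecting line has points of $\cB^*$ on both sides of $0$.

A \emph{chamber} is a connected component $C$ of the complement of the
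hyperplanes $\alpha^\perp$, $\alpha\in\cD$. A \emph{wall} of $C$ is a direction
$\alpha$ such that $\alpha^\perp$ contains a facet of $C$. We represent it by the
unit vector which is positive on $C$. The walls of $C$ span $V$, because $\cD$
does.

The chamber orders the points of $\cB$ by
\[
\scp{\beta_1}{z}>\dots>\scp{\beta_N}{z}\qquad(z\in C).
\]
We call $\beta_i-\beta_{i+1}$ the \emph{gap} in position $i$. At a generic point
of a wall $\alpha$, two points of $\cB$ give the same value exactly when their
difference is parallel to $\alpha$. Hence the points of $\cB$ on each line with
direction $\alpha$ are consecutive in the order. Crossing the wall reverses each
of these blocks. In particular, the positions of the gaps parallel to $\alpha$
are the same on both sides of the wall. Put
\[
\omega_i=\sum_{j\le i}k(\beta_j)\beta_j\qquad(0\le i\le N),
\]
so that $\omega_0=\omega_N=0$.

\begin{lemma}\label{l-gap}
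Let $C$ be a chamber and $0<i<N$.
\begin{itemize}
\item[(i)] $\omega_i\ne0$.
\item[(ii)] If $\alpha$ is an active wall, then $\scp{\omega_i}{\alpha}>0$ if gap
$i$ is parallel to $\alpha$, and $\scp{\omega_i}{\alpha}=0$ otherwise.
\item[(iii)] If all walls of $C$ are active, then every gap is parallel to a wall.
\item[(iv)] If $0\in\cB$, then exactly one wall of $C$ is the direction of a radial
connecting line. Both gaps adjacent to $0$ are parallel to it.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\in C$ the numbers $k(\beta_j)\scp{\beta_j}{z}$ are first positive and then
negative, with at most one zero in between. Their sum is $0$, so the proper
partial sums are positive. This proves (i).

By (B1) and (B2), the sum of $k(\beta)\scp{\beta}{\alpha}$ over a block is $0$,
also for blocks with one point. Within a block the proper partial sums are
positive, for the same reason as before. This proves (ii). Part (iii) follows
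from (i) and (ii), since the walls span $V$.

Let $0\in\cB$. If a wall is the direction of a radial connecting line, then the
block of $0$ contains both neighbours of $0$. So there is at most one such wall.
If there were none, all walls would be active. Then (iii), applied to a gap
adjacent to $0$, would produce one.
\end{proof}

\section{Open $\vee$-systems of rank 2}\label{s-2}

For later use we classify all balanced sets in the plane, including those with
reducible $\cA$.

\begin{thm}\label{t-2}
Up to similarity, the balanced sets in the plane are those in Table~\ref{tab1}.
The set $\cA$ is irreducible except in row 4.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{9.4cm}|c|c}
row & points of $\cB^*$ and their weights & $\kappa$ & $|\cA|$\\ \hline\hline
1 & weighted simplex (a triangle) & $0$ & $3$\\ \hline
2 & weighted cross-polytope (a rhombus), unless $k_1=k_2=-\kappa/2$
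  & $\ge-2\min k_i$ & $3$ or $4$\\ \hline
3 & vertices of a regular $M$-gon, $M\ge5$, weight $1$ & $0$ & $M$\\ \hline
4 & $(\pm1,\pm b)$ with $b>0$, weight $1$ & $-2$ & $2$\\ \hline
5 & vertices of an equilateral triangle, weight $1$;\newline
    midpoints of its sides, weight $2$ & $-3$ & $3$\\ \hline
6 & $(\pm1,\pm\sqrt2)$, weight $1$; \ $(\pm1,0)$, weight $2$ & $-2$ & $4$\\ \hline
7 & $(\pm1,\pm\varphi)$, weight $1$; \ $(\pm\varphi,0)$ and $(0,\pm1)$, weight $2$
  & $-2$ & $6$\\ \hline
\end{tabular}
\caption{Balanced sets in the plane. Polygons are centred at $0$.}\label{tab1}
\end{table}

We first check that these sets are balanced. Rows 1 and 2 are
Example~\ref{x-fam}, and rows 3 and 4 are clear by symmetry. In row 5 the medians
are null lines. Each side and the parallel line through two midpoints have weight
$4$, and the remaining conditions hold by symmetry.

In rows 6 and 7 the two diagonals of the rectangle of weight $1$ are null lines,
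and the conditions for the coordinate directions are immediate. Up to sign
changes of the coordinates, the remaining connecting lines are as follows.
\begin{itemize}
\item In row 6, the line through $(-1,0)$ and $(1,\sqrt2)$. It has weight $3$ and
direction $(2,\sqrt2)$. Its weighted sum of points is $(-1,\sqrt2)$, and the
points which are alone in this direction are $0$ and $\pm(-1,\sqrt2)$.
\item In row 7, the line through $(-\varphi,0)$, $(0,1)$ and $(1,\varphi)$. It has
weight $5$ and direction $(\varphi,1)$. Its weighted sum is
$(1-2\varphi,2+\varphi)$, and the points which are alone are $0$ and
$\pm(1,-\varphi)$.
\item In row 7, the line through $(0,-1)$ and $(1,\varphi)$, and the line through
$(\varphi,0)$ and $(1,-\varphi)$. Both have weight $3$ and direction
$(1,\varphi^2)$. Their weighted sums are $(1,\varphi-2)$ and
$(2\varphi+1,-\varphi)$, and only $0$ is alone.
\end{itemize}
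In each case the weighted sums and the points which are alone are orthogonal to
the direction. So (B1) and (B2) hold.

For the rest of this section let $\cB$ be a balanced set in the plane. The set
$\cD$ is cyclically ordered and has at least three elements. The two walls of a
chamber are neighbours in this order. An \emph{inner point} of a line is a point
of $\cB^*$ which lies on it strictly between two other points of $\cB$.

\begin{lemma}\label{l-inner}
An inner point of a line with direction $\alpha$ is orthogonal to every active
neighbour of $\alpha$ in $\cD$. In particular, if both neighbours of $\alpha$ are
active, then lines with direction $\alpha$ have no inner points.
\end{lemma}

\begin{proof}
Let $\alpha'$ be an active neighbour. In a chamber with walls $\alpha$ and
$\alpha'$, both gaps adjacent to the point are parallel to $\alpha$. So the point
is alone on its line with direction $\alpha'$, and (B2) applies. A nonzero vector
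in the plane is not orthogonal to two distinct directions.
\end{proof}

\begin{lemma}\label{l-nonull}
If $\cB$ has no null line, then it appears in rows 1--3 of Table~\ref{tab1}.
\end{lemma}

\begin{proof}
All directions in $\cD$ are active. By Lemma~\ref{l-inner} every connecting line
contains exactly two points of $\cB^*$. Let $z$ rotate, and let $\alpha_j$,
$j\in\Z$, be the successive walls. Let $\sigma_j$ be the involution of $\cB^*$
which exchanges the two points on each connecting line with direction $\alpha_j$.

Consider the order on $\cB^*$ in the chamber between $\alpha_{j-1}$ and
$\alpha_j$. By Lemma~\ref{l-gap}(iii) and (iv), its consecutive pairs are
alternately the transpositions of $\sigma_{j-1}$ and of $\sigma_j$. Crossing
$\alpha_j$ applies $\sigma_j$ to this order. The pairs of $\sigma_j$ keep their
positions, and the other positions now hold the pairs of $\sigma_{j+1}$. Hence
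$\sigma_{j+1}=\sigma_j\sigma_{j-1}\sigma_j$.

Let $M=|\cB^*|$. In the chamber between $\alpha_0$ and $\alpha_1$, label the
points in order as $v_0,v_1,v_{-1},v_2,v_{-2},\dots$, with indices in $\Z/M\Z$.
Reversing the sense of rotation if necessary, we may assume that the first pair
belongs to $\sigma_1$. Then $\sigma_j(v_i)=v_{j-i}$ for $j=0,1$, and hence for all
$j$. Write $k_i=k(v_i)$. If $0\in\cB$, then the points of $\cB^*$ come in pairs on
radial lines, so $M$ is even.

If $M=3$, then $0\notin\cB$, and Lemma~\ref{l-fam}(i) applies. If $M=4$, then
$v_0v_1v_2v_3$ is a parallelogram. By (B2) the points $v_1,v_3$ are orthogonal to
$v_0-v_2$, and $v_0,v_2$ are orthogonal to $v_1-v_3$. So the diagonals are
orthogonal and meet at $0$, and Lemma~\ref{l-fam}(ii) applies.

Let $M\ge5$, and suppose first that $0\in\cB$. Then $M=2q$, and in every chamber
exactly $q$ points precede $0$. In the chamber between $\alpha_0$ and $\alpha_1$
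the two neighbours of $0$ have indices which differ by $q$. This property is
preserved by all $\sigma_j$. So the radial connecting lines are the lines
$v_iv_{i+q}$. Each is parallel to $v_{i+1}v_{i+q-1}$, and (B1) gives
\[
k_i+k_{i+q}+\kappa=k_{i+1}+k_{i+q-1}.
\]
Summation over $i$ gives $\kappa=0$, a contradiction.

Thus $0\notin\cB$. If $i,i+1,j,j+1$ are distinct, then $v_iv_{j+1}$ is parallel to
$v_{i+1}v_j$, and (B1) gives $k_{i+1}-k_i=k_{j+1}-k_j$. This applies to $j=i+2$
and to $j=i+3$. Hence all these differences are equal, and so they vanish. Since
the weights are equal, (B1) and (B2) show that $\sigma_j$ is induced by the
reflection in $\alpha_j^\perp$. The rotation $\sigma_1\sigma_0$ permutes $\cB$
cyclically, so $\cB$ is a regular $M$-gon.
\end{proof}

\begin{lemma}\label{l-null}
If $\cB$ has a null line, then it appears in row 2 or in rows 4--7 of
Table~\ref{tab1}.
\end{lemma}

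\begin{proof}
We have $0\in\cB$. Call a direction \emph{radial} if it contains a point of
$\cB^*$, and \emph{null} if it is the direction of a null line. By
Lemma~\ref{l-gap}(iv), radial and non-radial directions alternate in $\cD$. The
non-radial ones are active. So Lemma~\ref{l-inner} gives:
\begin{equation}\label{e-noinner}
\text{lines with radial direction have no inner points.}
\end{equation}
Hence there are $q\ge2$ radial connecting lines, and each has one point of
$\cB^*$ on either side of $0$.

Let $z$ rotate, and denote the successive walls by
$\dots,\delta_j,\alpha_j,\delta_{j+1},\dots$, where the $\delta_j$ are radial. As
directions they have period $q$. Call the $q$ points preceding $0$ the
\emph{upper points}, and number their positions $1,\dots,q$ from the top. Let
$v_j$ be the point which ceases to be upper at $\delta_j$, with indices in
$\Z/2q\Z$, and put $k_j=k(v_j)$. Between $\delta_j$ and $\delta_{j+1}$ the upper
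points are $v_{j+1},\dots,v_{j+q}$.

Position $q$ is held by $v_{j+q}$ just after $\delta_j$, and by $v_{j+1}$ just
before $\delta_{j+1}$. Therefore one of the blocks reversed at $\alpha_j$ has the
end points $v_{j+1}$ and $v_{j+q}$. Call this block $L_j$ and its size $r_j$. It
occupies the last $r_j$ upper positions.

Write $v_{j+q}=-t_jv_j$ with $t_j>0$. Then $t_{j+q}=1/t_j$, and $k_j=t_jk_{j+q}$
by (B1). The blocks $L_j$ and $L_{j+q}$ are parallel, that is,
$v_{j+1}+t_jv_j$ is parallel to $t_{j+1}v_{j+1}+v_j$. Hence
\[
t_jt_{j+1}=1 .
\]
In particular, if $q$ is even, then all $t_j$ equal $1$.

\medskip
Step 1. \textit{The case $q=2$.} Here $\cB^*=\{\pm v_1,\pm v_2\}$, and opposite
points have equal weights. If one radial direction is active, then $v_1\perp v_2$
by (B2), and we are in row 2. If both are null, then $k_1=k_2=-\kappa/2$.
Condition (B1) for the line $v_1v_2$ gives $|v_1|=|v_2|$, and we are in row 4.

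\medskip
From now on let $q\ge3$.

Step 2. \textit{There is $r\ge3$ such that $r_j\in\{2,r\}$ for all $j$, and
$r_j\neq r_{j-1}$ if and only if $\delta_j$ is null.}
Let $X_j\subset\{1,\dots,q-1\}$ be the set of positions of the upper gaps parallel
to $\alpha_j$, in either chamber next to this wall. Then $q-1\in X_j$.

Suppose that $\delta_j$ is active. By Lemma~\ref{l-gap}(iii), the positions of
the upper gaps parallel to $\delta_j$ form the complement of $X_{j-1}$ before
this wall, and the complement of $X_j$ after it. Hence $X_j=X_{j-1}$.

Suppose that $\delta_j$ is null. Crossing it only exchanges $v_j$ and $v_{j+q}$.
So for $i\le q-2$ neither gap $i$ nor $\omega_i$ changes. The vector $\omega_i$ is
not orthogonal to both $\alpha_{j-1}$ and $\alpha_j$. By Lemma~\ref{l-gap}(ii),
gap $i$ is parallel to one of them. Hence $X_{j-1}$ and $X_j$ are complementary in
$\{1,\dots,q-2\}$.

Thus $X_j$ takes two values, and it changes exactly at the null directions. Since
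$r_j\ge3$ if and only if $q-2\in X_j$, the claim follows.

\medskip
The sequence $(r_j)$ is periodic and not constant. So we may assume that
$r_{-1}=2$ and $r_0=r$. Then $\delta_0$ is null. Since $L_{-1}=\{v_0,v_{q-1}\}$,
the point $\mu=v_{q-1}$ is in position $q-1$ just before $\alpha_0$.

Step 3. \textit{One has $r=3$.} Suppose that $r\ge4$. Two points of $L_j$ cannot
be orthogonal to the same direction, because $\alpha_j$ is not radial.

If $r_j=r$, then $L_j$ has two inner points, so $\delta_{j+1}$ is null by
Lemma~\ref{l-inner}. If $r_j=2$, then $q-3,q-2\notin X_j$. If $\delta_{j+1}$ were
active, these two gaps would be parallel to it, contrary to \eqref{e-noinner}.
Hence all radial directions are null, and $r_j=r$ exactly for even $j$.

Consider an inner point of $L_0$ which has position at most $q-2$ just before
$\alpha_0$. Its two adjacent gaps are parallel to $\alpha_0$ already before
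$\delta_0$. So it is alone on its line with direction $\alpha_{-1}$, and by (B2)
it is orthogonal to $\alpha_{-1}$. There is at most one such point, and hence
$r=4$.

Just before $\alpha_0$, write $L_0=(v_1,\nu,\mu,v_q)$. At $\alpha_0$ the point
$\nu$ moves to position $q-1$. So it is the upper end of $L_1$, that is,
$\nu=v_2$. The point $\mu$ moves to position $q-2$ at $\alpha_0$, stays there at
$\alpha_1$, and returns to position $q-1$ at $\alpha_2$. So it is the upper end of
$L_3$, that is, $\mu=v_4$. Hence $q=5$.

The same argument gives $L_j=\{v_{j+1},v_{j+2},v_{j+4},v_{j+5}\}$ for every even
$j$. The parallel block $L_{j+5}$ is $\{v_{j+6},v_j\}$. By (B1),
\[
k_{j+1}+k_{j+2}+k_{j+4}+k_{j+5}=k_{j+6}+k_j\qquad(j=0,2,4,6,8).
\]
The sum of these equations is $2(k_1+k_3+k_5+k_7+k_9)=0$, which is impossible.

\medskip
Step 4. \textit{Either $q=3$ and $\delta_1$ is null, or $q=4$, $\delta_1$ is
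active, $\delta_2$ is null, and $v_3\perp v_1$.}
Let $s\ge1$ be minimal such that $\delta_s$ is null. For $0\le j<s$ we have
$r_j=3$, and $\mu$ remains in position $q-1$ as the middle point of $L_j$. By
Lemma~\ref{l-inner}, $\mu$ is orthogonal to $\delta_j$ for $0<j<s$. Hence $s\le2$.
Since $r_s=2$, the point $\mu$ is the upper end $v_{s+1}$ of $L_s$. As
$\mu=v_{q-1}$, we get $q=s+2$.

\medskip
Step 5. \textit{If $q=3$, then $\cB$ appears in row 5 or 6.}
Put $t=t_0$. Then $v_3=-tv_0$, $v_1=-tv_4$ and $v_5=-tv_2$. The directions
$\delta_0$ and $\delta_1$ are null. After scaling the weights this gives
\[
k_1=k_3=1,\qquad k_0=k_4=t,\qquad \kappa=-1-t,\qquad k_2=tk_5 .
\]
Moreover $L_0=(v_1,v_2,v_3)$.

Suppose that $\delta_2$ is null. Then $k_5=1$ and $k_2=t$. By Step 2 we have
$L_2=(v_3,v_4,v_5)$, $L_4=(v_5,v_0,v_1)$ and $L_3=(v_4,v_0)$. The blocks $L_0$ and
$L_3$ have equal weight, so $2+t=2t$ and $t=2$. Thus the three cevians of the
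triangle $v_1v_3v_5$ through $0$ are divided by $0$ in the ratio $2:1$. So $0$ is
the centroid, and $v_0,v_2,v_4$ are the midpoints of the sides. By (B1) each
midpoint is orthogonal to its side. Hence the triangle is equilateral, and we are
in row 5.

Suppose that $\delta_2$ is active. Then $r_2=2$ and $r_3=3$, so
$L_3=(v_4,v_5,v_0)$. If $v_2=\lambda v_1+(1-\lambda)v_3$, then
$v_5=t^2(\lambda v_4+(1-\lambda)v_0)$. Hence $t=1$. Just before $\delta_2$ the
first gap joins $v_3$ and $v_4=-v_1$, and it is parallel to $\delta_2$. Therefore
$\lambda=1/2$. Comparing the weights of the lines $v_3v_4$ and $\R v_2$ gives
$2=2k_2-2$, so $k_2=2$.

Condition (B1) for $L_0$ gives $v_2\perp v_1-v_3$. So we may assume that
$v_2=(1,0)$, $v_1=(1,-b)$ and $v_3=(1,b)$. For $L_1=(v_2,v_4)$ it gives
$\scp{2v_2+v_4}{v_2-v_4}=2-b^2=0$. This is row 6.

\medskip
Step 6. \textit{If $q=4$, then $\cB$ appears in row 7.}
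Here $v_{j+4}=-v_j$ and $k_{j+4}=k_j$. Since $\delta_0$ and $\delta_2$ are null, we
may assume that $k_0=k_2=1$ and $\kappa=-2$. By Step 4 we have
$L_0=(v_1,v_3,v_4)$ and $L_1=(v_2,v_3,-v_1)$, and $v_3\perp v_1$. So we may assume
that
\[
v_1=(b,0),\quad v_3=(0,1),\quad v_4=(-pb,1+p),\quad v_2=(p'b,1+p')
\]
with $b,p,p'>0$.

The horizontal direction $\delta_1$ is active and not orthogonal to $v_2$. By
(B2), another point of $\cB$ has the same height as $v_2$. This can only be $v_4$,
so $p'=p$. Comparison of weights gives $2=2k_1-2$. The line through $v_2$ and
$v_0=-v_4$ has the vertical direction $\delta_3$. By \eqref{e-noinner} it does not
contain $v_1$, so $p\ne1$, and comparison of weights gives $2=2k_3-2$. Thus
$k_1=k_3=2$.

The connecting line $v_1v_2$ has direction $((p-1)b,1+p)$. It is neither
horizontal nor vertical, and it is not parallel to a null line. So its direction
is one of $\alpha_0,\dots,\alpha_3$, which are
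\[
(-b,1),\qquad(b,1),\qquad(pb,2+p),\qquad(-pb,2+p).
\]
The first three are impossible for $p>0$. The fourth gives $p^2+p=1$, that is,
$p=1/\varphi$. Finally, (B1) for $L_1$ says that
$v_2+2v_3-2v_1=((p-2)b,3+p)$ is orthogonal to $(b,1)$. Hence
$b^2=(3+p)/(2-p)=\varphi^2$. This is row 7.
\end{proof}

Lemmas \ref{l-nonull} and \ref{l-null} complete the proof of Theorem~\ref{t-2}.
The following facts can be read off from Table~\ref{tab1}.

\begin{cor}\label{c-2}
Let $\cB$ be a balanced set in the plane.
\begin{itemize}
\item[(i)] A radial line contains at most two points of $\cB^*$. If any line
contains three points of $\cB^*$, then $0\in\cB$.
\item[(ii)] If all weights are positive and a line contains three points of $\cB$,
then it contains exactly three, and the middle one is $0$.
\item[(iii)] If $0\in\cB$ and no three points of $\cB^*$ are collinear, then $\cB$
appears in row 2 or 4.
\item[(iv)] If $0\notin\cB$, then $|\cB|=|\cA|$. If in addition some connecting
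line is radial, then $\cB=-\cB$.
\end{itemize}
\end{cor}

\section{Open $\vee$-systems of rank at least 3}\label{s-3}

We can now state the main result.

\begin{thm}\label{t-main}
Up to similarity of $(\cB,k)$, the irreducible real open $\vee$-systems of rank
$2$ are those in rows 1--3 and 5--7 of Table~\ref{tab1}, and the ones of rank
$n\ge3$ are those in Table~\ref{tab2}. In both tables the weights are to be
divided by their sum, and $(\cA,a)$ is given by {\rm(B1)}.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|c|l}
row & $n$ & points of $\cB^*$ and their weights & $\kappa$ & $\vee$-system\\
\hline\hline
1 & $\ge3$ & weighted simplex & $0$ & $A_n(c)$\\ \hline
2 & $\ge3$ & weighted cross-polytope & $\ge-2\min k_i$ & $B_n(c)$\\ \hline
3 & $3$ & cube, weight $1$ & $-2$ & $B_3$, all $a_\alpha$ equal\\ \hline
4 & $3$ & regular icosahedron, weight $1$ & $-2$ & $H_3$\\ \hline
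\end{tabular}
\caption{Irreducible real open $\vee$-systems of rank $n\ge3$.}\label{tab2}
\end{table}

The $\vee$-system in row 3 is $B_3(c)$ with $c_1=c_2=c_3$ and $c_0=0$. So we obtain
the following.

\begin{cor}
An irreducible real $\vee$-system of rank $n\ge3$ extends to a real open
$\vee$-system if and only if it is $H_3$ or one of the systems $A_n(c)$ and
$B_n(c)$ of Example~\ref{x-fam}. In particular, the root systems $F_4$, $H_4$,
$E_6$, $E_7$ and $E_8$ have no such extension.
\end{cor}

The sets in rows 3 and 4 are balanced. Indeed, the lines through opposite
vertices are null lines. Any other two vertices are exchanged by a reflection
which preserves the polytope, so (B1) and (B2) hold with $a_\alpha=2$ for the root
directions. By Proposition~\ref{p-bal} and Theorem~\ref{t-2}, it remains to show
that Table~\ref{tab2} is complete. So let $\cB$ be balanced, with $n\ge3$ and
$\cA$ irreducible.

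\begin{lemma}\label{l-three}
No three points of $\cB^*$ are collinear.
\end{lemma}

\begin{proof}
Suppose that a line $\ell$ contains three points of $\cB^*$. By
Proposition~\ref{p-sec} and Corollary~\ref{c-2}(i), it is not radial. Let $\Pi$
be the plane through $\ell$ and $0$.

Let $\gamma\in\cB\setminus\Pi$. Such points exist, since $n\ge3$. The plane $E$
through $\ell$ and $\gamma$ does not contain $0$, so all weights in $\cB\cap E$
are positive. By Corollary~\ref{c-2}(ii), $\ell$ contains exactly three points of
$\cB$, and the middle one, $\mu$, is the point of $E$ nearest to $0$. Therefore
\[
\scp{\gamma}{\mu}=|\mu|^2>0\qquad
\text{for all }\gamma\in(\cB\setminus\Pi)\cup(\cB\cap\ell).
\]
If $0\in\cB$, then the radial line through a point of $\cB\setminus\Pi$ contains a
point of $\cB\setminus\Pi$ on the other side of $0$. This is a contradiction. If
$0\notin\cB$, then $\cB\cap\Pi\subset\ell$ by Corollary~\ref{c-2}(i). So $\cB$
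lies in an affine hyperplane, which is again a contradiction.
\end{proof}

\begin{lemma}\label{l-origin}
If $0\in\cB$, then $\cB$ appears in rows 2--4 of Table~\ref{tab2}.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-three} and Corollary~\ref{c-2}(iii), every section through $0$
appears in row 2 or 4 of Table~\ref{tab1}. Hence
$\cB^*=\{\pm v_1,\dots,\pm v_q\}$, and opposite points have equal weights.
Moreover, if the direction of $v_i$ is active, then $v_i$ is orthogonal to all
other $v_j$. If the $v_i$ are pairwise orthogonal, then Lemma~\ref{l-fam}(ii)
applies. So assume that they are not.

Suppose that the direction of $v_1$ is active. We may assume that
$\scp{v_2}{v_3}\ne0$. The direction of $v_1-v_2$ is active and not orthogonal to
$v_3$. By (B2), $\cB$ contains a point $v_3+t(v_1-v_2)$ with $t\ne0$. This point is
not orthogonal to $v_1$, so it equals $\pm v_1$. Then $v_3=tv_2$, which is
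impossible.

Thus all radial connecting lines are null lines. So all points of $\cB^*$ have the
same weight, say $1$, and $\kappa=-2$. A connecting line with active direction is
not radial, and it contains exactly two points of $\cB$. Hence $a_\alpha=2$ for all
$\alpha\in\cA$. By (B1) and (B2) the reflection in $\alpha^\perp$ preserves
$\cB^*$, and any two points of $\cB^*$ which are not opposite are exchanged by
such a reflection.

These reflections generate a finite irreducible reflection group $W$, which is
transitive on $\cB^*$. The set $\cA$ is $W$-stable, so it is the set of all root
directions of $W$ \cite[1.14]{H}. Equation \eqref{e-trace} reads
$2|\cA|=n(2q-2)$. So the Coxeter number $h=2|\cA|/n$ of $W$ satisfies
\[
|\cB^*|=h+2 .
\]
The size of a nonzero orbit of $W$ is the index of a proper parabolic subgroup.
We go through the classification of finite reflection groups \cite[Ch.~2]{H}.
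\begin{itemize}
\item For $A_n$ one has $h+2=n+3$. The orbits have size $n+1$ or at least
$\binom{n+1}2$. This leaves $n=3$ and the regular octahedron.
\item For $B_n$ one has $h+2=2n+2$. The orbits have size $2n$, $2^n$ or at least
$2n(n-1)$. This leaves $n=3$ and the cube.
\item For $D_n$, $n\ge4$, one has $h+2=2n$. The orbits of this size are regular
cross-polytopes.
\item For $H_3$ one has $h+2=12$, and the orbit is the icosahedron.
\item For $F_4,H_4,E_6,E_7,E_8$ the numbers $h+2$ are $14,32,14,20,32$. They are
less than the minimal orbit sizes $24,120,27,56,240$.
\end{itemize}
Cross-polytopes were excluded above, so $\cB$ appears in row 3 or 4.
\end{proof}

\begin{lemma}\label{l-noorigin}
If $0\notin\cB$, then $\cB$ appears in row 1 or 2 of Table~\ref{tab2}.
\end{lemma}

\begin{proof}
All weights are positive, and all directions in $\cD$ are active. Fix a chamber,
with order $\beta_1,\dots,\beta_N$, and write $k_i=k(\beta_i)$. By
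Lemma~\ref{l-gap}(iii), gap $i$ is parallel to a wall $\alpha_{c(i)}$. Every wall
occurs in this way, and $c(i)\ne c(i+1)$ by Lemma~\ref{l-three}. By
Lemma~\ref{l-gap}(ii), $\omega_i$ is orthogonal to all walls except
$\alpha_{c(i)}$. Hence the walls are linearly independent, and they form a basis
$\alpha_1,\dots,\alpha_n$ of $V$. If $\varpi_1,\dots,\varpi_n$ is the dual basis,
then $\omega_i$ is a positive multiple of $\varpi_{c(i)}$.

Join two walls by an edge if they are not orthogonal. We have
\[
\beta_i-\beta_{i+1}=\Bigl(\frac1{k_i}+\frac1{k_{i+1}}\Bigr)\omega_i
-\frac{\omega_{i-1}}{k_i}-\frac{\omega_{i+1}}{k_{i+1}} .
\]
So the neighbours of $c(i)$ in this graph are exactly $c(i-1)$ and $c(i+1)$, where
an undefined term is omitted. Thus the graph is connected, all degrees are at
most $2$, and $c(1)$ has degree $1$. It is therefore a path, which we number
$1,\dots,n$ with $c(1)=1$. The sequence $c(1),\dots,c(N-1)$ is a walk on this
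path, and it can turn or stop only at $1$ and at $n$.

Put $z=\varpi_3+\dots+\varpi_n$. Then $\scp{\beta_i-\beta_{i+1}}{z}$ is zero if
$c(i)\in\{1,2\}$, and positive otherwise. So the points joined by a maximal run of
gaps with $c(i)\in\{1,2\}$ are all the points of $\cB$ in a plane parallel to
$\alpha_1$ and $\alpha_2$. The walk starts with $1,2,3$, which gives a section
with three points. A turn $3,2,1,2,3$ would give a parallel section with four
points.

Both sections would have only positive weights and no three collinear points, so
by Table~\ref{tab1} neither contains its own origin. They would also have the same
active directions, by Proposition~\ref{p-sec}. This contradicts
Corollary~\ref{c-2}(iv). Hence the walk does not turn at $1$. It is either
$1,\dots,n$ or $1,\dots,n,\dots,1$.

In the first case $N=n+1$, and Lemma~\ref{l-fam}(i) applies. In the second case
$N=2n$. The vectors $\omega_1=k_1\beta_1$ and $\omega_{N-1}=-k_N\beta_N$ are both
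positive multiples of $\varpi_1$, so the line $\beta_1\beta_N$ is radial. Applying
Corollary~\ref{c-2}(iv) to all sections through this line gives $\cB=-\cB$. Since
$\cB$ spans $V$, it consists of a basis $v_1,\dots,v_n$ and its negative. The
section spanned by $v_i$ and $v_j$ has four points, so it appears in row 2 of
Table~\ref{tab1}. Hence $v_i\perp v_j$, and Lemma~\ref{l-fam}(ii) applies.
\end{proof}

Lemmas \ref{l-origin} and \ref{l-noorigin} complete the proof of
Theorem~\ref{t-main}.

\begin{rem}\label{r-complex}
(i) Row 6 of Table~\ref{tab1} is the orthogonal projection of the cube along a
face diagonal. Row 7 is the projection of the icosahedron along a root. In both
cases the weights of points with the same image are added.

(ii) The assumption that $\cB$ is real is a restriction, even if $\cA$ is real.
Let $m\ge3$, and extend the scalar product of $\R^2$ bilinearly to
$\mathbb C^2$. Give the $2m$ vectors $\zeta(1,\pm i)$ with $\zeta^m=1$ the weight
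$1/m$, and give the origin the weight $-1$. Then \eqref{e-star} holds for complex
lines, with $\cA$ the dihedral system $I_2(m)$. We have not classified such
solutions, nor the open extensions of complex $\vee$-systems.
\end{rem}

\end{document}
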